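\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}_{-1}}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Twisted cycles and the Hanna Neumann Conjecture]
{Twisted Cycles, Their Moments, and a Short Proof of the
Hanna Neumann Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strengthened Hanna Neumann Conjecture, a
theorem of Friedman and of Mineyev. The reduced cyclicity, $\rho(G)$, of a
graph is the dimension of a space of ``twisted cycles'' over a division
ring. We attach to each twisted cycle on a fibre product $K\times_{B_2}L$
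an array of ``moments,'' and show that the cycle is determined by the
$\rho(K)\times\rho(L)$ corner of this array. The argument consists of
Lagrange interpolation and the invertibility of a triangular matrix.

The division ring can be taken from a textbook. We also construct one from
scratch, so that the proof can be read with no ordering of the free group.
\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to give a simple proof of the following theorem.
For a free group, $\cK$, we write $\rk(\cK)=\max({\rm rank}(\cK)-1,0)$.

\begin{theorem}\label{th:shnc}
Let $\cK,\cL$ be finitely generated subgroups of a free group, $\cF$. Then
\begin{equation}\label{eq:shnc}
\sum_{\cL g\cK\,\in\,\cL\backslash\cF/\cK}\rk(\cK\cap g^{-1}\cL g)
\ \le\ \rk(\cK)\,\rk(\cL).
\end{equation}
In particular, $\rk(\cK\cap\cL)\le\rk(\cK)\,\rk(\cL)$.
\end{theorem}

Howson, in \cite{How54}, proved that $\cK\cap\cL$ has finite rank. Hanna
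Neumann, in \cite{Neu56}, obtained the second inequality with an extra
factor of two, and asked if this factor is needed. Equation~(\ref{eq:shnc})
was proposed by Walter Neumann in \cite{Neu90}, and is called the
Strengthened Hanna Neumann Conjecture (or SHNC). Friedman \cite{Fri15} and
Mineyev \cite{Min12a,Min12b} proved it independently in 2011.

The proofs that we know of come in two families. In Mineyev's, one orders
the free group and uses the order to single out certain edges of a tree.
The shortest version is that of Dicks \cite{Dic11}. There the work is to
show that these edges form exactly $\rk(\cK)$ orbits, which is done by
deleting them, determining the stabilizers of the remaining components, and
applying Bass--Serre theory. In Friedman's family, one builds a subsheaf or
submodule that has small codimension and on which a certain invariant
vanishes (the maximum excess, or a first Betti number), and then shows that
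this vanishing survives a tensor product. To this family belong
\cite{Fri11}, Dicks' appendix to \cite{Fri15}, and \cite{JZ17,AJZ22}.

Our proof needs neither a set of special edges nor a special submodule.
Both sides of the SHNC are dimensions of vector spaces, and we write down an
injective linear map from one space to the other. The map is given by one
formula, equation~(\ref{eq:moments}), and its injectivity takes two
paragraphs. There is no induction, no passage to a Galois cover, and no use
of supermodularity, exact sequences, or group actions on trees.

Let us say what we have borrowed. Our twisted cycles are Friedman's first
twisted homology group, except that our twists do not commute; they are
also an algebraic form of the $\ell^2$ cycles of \cite{Min12a}.
Lemma~\ref{lm:dimension}, which gives their dimension, is the usual
computation of an $L^2$ Betti number. The idea of letting the group act on
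the field of scalars comes from Dicks' appendix to \cite{Fri15}. It is
developed in \cite{JZ17,AJZ22}, and the latter paper works over a division
ring containing the skew group ring, as we do. What is new, to our
knowledge, is the argument of Section~\ref{se:proof}.

In Section~\ref{se:graph} we recall the standard translation of the SHNC
into graph theory. Section~\ref{se:cycles} introduces the division ring and
the twisted cycles, Section~\ref{se:proof} contains the proof, and
Section~\ref{se:conclude} has some remarks. The existence of the division
ring is a classical theorem of Mal'cev and B.~H.~Neumann;
Appendix~\ref{ap:direct} gives an elementary substitute for that theorem.

\section{The SHNC in Terms of Graphs}
\label{se:graph}

In this section we fix our terminology, which follows \cite{Fri15}, and
state the form of the SHNC that we shall prove.

An {\em \'etale bigraph} is a finite directed graph, $G=(V_G,E_G,t,h)$,
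with loops and multiple edges allowed, whose edges are coloured $1$ or $2$
so that distinct edges of the same colour have distinct tails and distinct
heads. In other words, $G$ is immersed in $B_2$, the graph with one vertex
and one loop of each colour. Paths, cycles, and connectivity ignore the
directions of the edges. The {\em reduced cyclicity} of $G$ is
$$
\rho(G)=\sum_X\max\bigl(|E_X|-|V_X|,\,0\bigr),
$$
where $X$ ranges over the connected components of $G$. The {\em fibre
product}, $K\times_{B_2}L$, of two \'etale bigraphs has vertex set
$V_K\times V_L$. For each $e\in E_K$ and $f\in E_L$ of the same colour, it
has an edge $(e,f)$ of that colour from $(te,tf)$ to $(he,hf)$. It is again
an \'etale bigraph.

\begin{theorem}\label{th:main}
Any two \'etale bigraphs, $K$ and $L$, satisfy
$$
\rho(K\times_{B_2}L)\le\rho(K)\rho(L).
$$
\end{theorem}

This is well known to be equivalent to Theorem~\ref{th:shnc} (see
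\cite{Sta83,Neu90}). We recall the direction that we need.

\begin{proof}[Proof of Theorem~\ref{th:shnc}, given Theorem~\ref{th:main}]
It is enough to bound each finite partial sum in equation~(\ref{eq:shnc}).
The subgroups $\cK,\cL$ and finitely many $g$ generate a free group of
finite rank, which embeds in the free group $\cF_2=\pi_1(B_2)$. So we may
take $\cF=\cF_2$, and we may assume that $\cK,\cL$ are nontrivial.

Let $\widetilde K,\widetilde L$ be the connected coverings of $B_2$ with
fundamental groups $\cK,\cL$. Let $K,L$ be their cores, i.e., the unions of
their nontrivial, cyclically non-backtracking closed walks. These are
\'etale bigraphs, with $\rho(K)=\rk(\cK)$ and $\rho(L)=\rk(\cL)$. The
components of $\widetilde K\times_{B_2}\widetilde L$ correspond to the
double cosets $\cL g\cK$, and have fundamental groups
$\cK\cap g^{-1}\cL g$. The two projections are immersions, so the core of
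each component lies in $K\times_{B_2}L$. Hence the sum in
equation~(\ref{eq:shnc}) is at most $\rho(K\times_{B_2}L)$.
\end{proof}

\section{Twisted Cycles}
\label{se:cycles}

In this section we express $\rho$ as a dimension. From now on we fix
\'etale bigraphs $K$ and $L$, and set $V=V_K\amalg V_L$.

\subsection{The Scalars}

We quote the following result of \cite{Mal48,Neu49}; see Theorems~6.31
and~14.21 of \cite{Lam01}. The reader who prefers to quote nothing can use
Appendix~\ref{ap:direct} instead.

\begin{theorem}[Mal'cev, B.~H.~Neumann]\label{th:mn}
Let a free group, $\cF$, act by automorphisms on a field, $k$. Then there
is a division ring, $D$, that contains $k$ as a subfield and $\cF$ as a
multiplicative subgroup, such that $g\lambda g^{-1}=g(\lambda)$ for all
$g\in\cF$ and $\lambda\in k$.
\end{theorem}

For $s=1,2$, the edges of colour $s$ in $K$ and $L$ give an injection,
$te\mapsto he$, from a subset of $V$ to $V$. As in \cite{Hal49}, extend it
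to a permutation, $\sigma_s$, of $V$. Let $k$ be the field of rational
functions over $\Q$ in indeterminates $\{x_v\}_{v\in V}$, and let the free
generators $g_1,g_2$ of $\cF_2$ act on $k$ by $g_s(x_v)=x_{\sigma_s v}$.
Take $D$ as in Theorem~\ref{th:mn}. For any edge, $e$, of colour $s$, write
$g_e$ for $g_s$. We shall use only three facts about the division ring $D$:
\begin{enumerate}
\item[(D1)] the $x_v$ are distinct and commute with one another;
\item[(D2)] $x_{he}\,g_e=g_e\,x_{te}$ for each edge, $e$, of $K$ or $L$;
\item[(D3)] no nontrivial reduced word in $g_1,g_2\in D^\times$ equals $1$.
\end{enumerate}

\subsection{The Dimension of the Space of Twisted Cycles}

\begin{definition}
A {\em twisted cycle} on an \'etale bigraph, $G$, is a function
$z\colon E_G\to D$ such that
\begin{equation}\label{eq:cycle}
\sum_{te=v}z(e)=\sum_{he=v}g_e\,z(e)\qquad\mbox{for all $v\in V_G$.}
\end{equation}
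The twisted cycles form a right $D$-vector space, which we denote $Z(G)$.
\end{definition}

\begin{lemma}\label{lm:dimension}
For any \'etale bigraph, $G$, we have $\dim Z(G)=\rho(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Equation~(\ref{eq:cycle}) is a system
of $|V_G|$ equations in $|E_G|$ unknowns. Since row rank equals column rank
over a division ring, $\dim Z(G)=|E_G|-|V_G|+d$, where $d$ is the dimension
of the space of left linear relations among the equations. Such a relation
is a function $c\colon V_G\to D$ with
$$
c(te)=c(he)\,g_e\qquad\mbox{for all $e\in E_G$,}
$$
so it is determined by its value at any one vertex. If $G$ is a tree then
this value is arbitrary, whence $d=1$ and $\dim Z(G)=0$. Otherwise, going
once around a simple cycle through some vertex, $v$, gives $c(v)=c(v)w$,
where $w$ is a nonempty word in $g_1,g_2$. This word is reduced because $G$
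is \'etale. By (D3) we have $c(v)=0$, whence $d=0$ and
$\dim Z(G)=|E_G|-|V_G|$.
\end{proof}

\section{Moments and the Proof of the SHNC}
\label{se:proof}

Set $W=K\times_{B_2}L$. In this section we embed $Z(W)$ in a space of
dimension $\rho(K)\rho(L)$. The key point is that one twisted cycle on $W$
yields many on $K$.

\begin{lemma}\label{lm:push}
Let $z\in Z(W)$, and let $a,b\ge0$ be integers. For $e\in E_K$ set
$$
z_{a,b}(e)=\sum_f x_{te}^a\,x_{tf}^b\,z(e,f),
$$
where $f$ ranges over the edges of $L$ with the same colour as $e$. Then
$z_{a,b}\in Z(K)$.
\end{lemma}

\begin{proof}
Take equation~(\ref{eq:cycle}) for $z$ at the vertex $(u,v)$, multiply it
on the left by $x_u^ax_v^b$, and sum over $v\in V_L$. The left-hand side
becomes $\sum_{te=u}z_{a,b}(e)$. By (D2) we have
$x_{he}^ax_{hf}^b\,g_e=g_e\,x_{te}^ax_{tf}^b$ for each edge $(e,f)$, so the
right-hand side becomes $\sum_{he=u}g_e\,z_{a,b}(e)$.
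\end{proof}

\begin{definition}
For integers $i,j\ge0$, the {\em $(i,j)$-th moment} of $z\in Z(W)$ is
\begin{equation}\label{eq:moments}
m_{i,j}(z)=\sum_{(e,f)\ \text{of colour $1$}}x_{te}^i\,x_{tf}^j\,z(e,f).
\end{equation}
\end{definition}

\begin{theorem}\label{th:moments}
If $z\in Z(W)$ is nonzero, then $m_{i,j}(z)\ne0$ for some $i<\rho(K)$ and
$j<\rho(L)$.
\end{theorem}

\begin{proof}
First we show that $z$ has some nonzero moment. The edges of colour $2$ in
$W$ form disjoint paths and cycles, so by Lemma~\ref{lm:dimension} they
support no nonzero twisted cycle. Hence $z(e_0,f_0)\ne0$ for some edge
$(e_0,f_0)$ of colour $1$. Over the field generated by the $x_v$, consider
the polynomial
$$
p(X,Y)=\prod_{u\in V_K\setminus\{te_0\}}(X-x_u)
\prod_{v\in V_L\setminus\{tf_0\}}(Y-x_v)=\sum_{i,j}p_{i,j}X^iY^j .
$$
An edge of colour $1$ is determined by its tail, so (D1) gives
$$
\sum_{i,j}p_{i,j}\,m_{i,j}(z)=p(x_{te_0},x_{tf_0})\,z(e_0,f_0)\ne0 .
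$$

Now choose $(i,j)$ with $m_{i,j}(z)\ne0$ and $i+j$ as small as possible.
By Lemma~\ref{lm:push}, the $i+1$ functions $z_{0,j},\ldots,z_{i,j}$ lie in
$Z(K)$. For $0\le a,n\le i$ we have
$$
\sum_{e\in E_K\ \text{of colour $1$}}x_{te}^{\,i-n}\,z_{a,j}(e)
=m_{i-n+a,\,j}(z),
$$
which is zero for $a<n$ and nonzero for $a=n$. Thus $i+1$ linear
functionals on $Z(K)$, evaluated on $z_{0,j},\ldots,z_{i,j}$, give a
triangular matrix with nonzero diagonal entries. So these $i+1$ twisted
cycles are linearly independent, and $i+1\le\dim Z(K)=\rho(K)$. Since the
$x_v$ commute, we may exchange the roles of $K$ and $L$ and conclude, for
the same pair $(i,j)$, that $j+1\le\rho(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:moments}, the right $D$-linear map
$$
Z(W)\to D^{\rho(K)\times\rho(L)},\qquad
z\mapsto\bigl(m_{i,j}(z)\bigr)_{0\le i<\rho(K),\ 0\le j<\rho(L)},
$$
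is injective. By Lemma~\ref{lm:dimension}, its domain has dimension
$\rho(W)$.
\end{proof}

\section{Concluding Remarks}
\label{se:conclude}

We close with two comments on why the argument works.

First, it is essential that $D$ is not commutative. If the twists commuted
with the $x_v$, then (D2) would force $x_v$ to be constant on each
connected component, and the moments could not tell edges apart. Over $D$,
the function $v\mapsto x_v$ separates vertices, and yet multiplication by
it preserves twisted cycles.

Second, the proof parallels that of the inequality
$[E(x,y):E]\le[E(x):E]\,[E(y):E]$ for field extensions. There the monomials
$x^iy^j$ span the compositum, and one may discard those in which $i$ or $j$
reaches the degree of $x$ or $y$, respectively. Here the moments $m_{i,j}$
span the dual of $Z(W)$, and $\rho(K)$ and $\rho(L)$ act as the two
degrees.

\appendix
\section{A Direct Construction of the Division Ring}
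\label{ap:direct}

Theorem~\ref{th:mn} is usually proved by ordering the free group. In this
appendix we build a suitable $D$ out of finite matrices, using only unique
factorization of polynomials. The ring is a form of the generic crossed
product of Rosset and Snider \cite{Ros78,Sni79}. The way we pass from
symmetry to divisibility is modelled on \cite{Fri15}.

We used (D3) only for the finitely many words read around simple cycles of
$K$, $L$, and $W$. For each such word, $w$, take a path that spells $w$,
which is an \'etale bigraph. Add the vertices of these paths to $V$, and
choose the permutations $\sigma_1,\sigma_2$ to respect their edges as well
as those of $K$ and $L$. Then $w(\sigma_1,\sigma_2)$ takes one end of the
path to the other. It is now enough to find a division ring with distinct,
commuting elements $\{x_v\}_{v\in V}$ and nonzero elements $g_1,g_2$ such
that
\begin{equation}\label{eq:conjugate}
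g_s\,x_v=x_{\sigma_sv}\,g_s\qquad\mbox{for $s=1,2$ and $v\in V$.}
\end{equation}
Indeed, (D1) and (D2) then hold, and each of our words has
$w(g_1,g_2)\ne1$, since conjugation by it moves some $x_v$.

Let $\cG$ be the finite group generated by $\sigma_1,\sigma_2$. Consider
the polynomial ring over $\Q$ in indeterminates $\xi_v$, for $v\in V$, and
$\psi_{\alpha,\beta}$, for $\alpha,\beta\in\cG$. Let
$\{\delta_\alpha\}$ be the standard basis of $\mathbb Z^{\cG}$, and grade
this ring by
$$
\deg\xi_v=0,\qquad \deg\psi_{\alpha,\beta}=\delta_\alpha-\delta_\beta .
$$
A rational function {\em has degree $d$} if it is zero or is a quotient,
$P/Q$, of homogeneous polynomials with $\deg P-\deg Q=d$. Each
$\gamma\in\cG$ acts compatibly on rational functions and on degrees, via
$\gamma\xi_v=\xi_{\gamma v}$,
$\gamma\psi_{\alpha,\beta}=\psi_{\gamma\alpha,\gamma\beta}$, and
$\gamma\delta_\alpha=\delta_{\gamma\alpha}$.

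\begin{lemma}
Let $D$ be the set of $\cG\times\cG$ matrices, $M$, of rational functions
such that $M_{\alpha,\beta}$ has degree $\delta_\alpha-\delta_\beta$ and
$M_{\gamma\alpha,\gamma\beta}=\gamma(M_{\alpha,\beta})$ for all
$\alpha,\beta,\gamma\in\cG$. Then $D$ is a division ring.
\end{lemma}

\begin{proof}
Clearly $D$ is a ring, and by Cramer's rule it contains the inverse of each
of its nonsingular elements. So let $M\in D$ have rank $r\ge1$; we must
show that $r=|\cG|$.

Fix a set, $J$, of $r$ independent columns. For each set, $I$, of $r$ rows,
the minor $\det M_{I,J}$ has degree $\delta_I-\delta_J$, where
$\delta_I=\sum_{\alpha\in I}\delta_\alpha$. Clear the denominators of these
minors and divide by the greatest common divisor, to get a family of
polynomials, $\{q_I\}$, with no common factor. Divisors of a nonzero
homogeneous polynomial are homogeneous, so there is a $d\in\mathbb Z^\cG$
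such that each $q_I$ has degree $\delta_I+d$.

For $\gamma\in\cG$ we have
$\gamma(\det M_{I,J})=\pm\det M_{\gamma I,\gamma J}$. Hence $\gamma J$
indexes another basis of the column space, and replacing $J$ by $\gamma J$
multiplies all the minors by one common factor. It follows that
$\gamma(q_I)=\pm\lambda\,q_{\gamma I}$, with $\lambda$ independent of $I$.
Neither family of polynomials has a common factor, so $\lambda$ is a
nonzero constant. Comparing degrees at an $I$ with $q_I\ne0$ gives
$\gamma d=d$. Thus all coordinates of $d$ equal one integer, $n$.

Finally, the degree of each indeterminate has coordinate sum zero, and
hence so does the degree of a nonzero $q_I$. This says that $r+n|\cG|=0$.
So $|\cG|$ divides $r$, and $r=|\cG|$.
\end{proof}

Let $x_v$ be the diagonal matrix whose $(\alpha,\alpha)$ entry is
$\xi_{\alpha v}$. Let $g_s$ be the matrix whose $(\alpha,\alpha\sigma_s)$
entry is $\psi_{\alpha,\alpha\sigma_s}$ for each $\alpha$, and whose other
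entries vanish. These matrices lie in $D$, and the $x_v$ are distinct and
commute. Both sides of equation~(\ref{eq:conjugate}) have
$\psi_{\alpha,\alpha\sigma_s}\,\xi_{\alpha\sigma_sv}$ in position
$(\alpha,\alpha\sigma_s)$ and zero elsewhere. This completes the
construction.

\begin{thebibliography}{Min12b}

\bibitem[AJZ22]{AJZ22}
Yago Antol\'{\i}n and Andrei Jaikin-Zapirain, \emph{The Hanna Neumann
conjecture for surface groups}, Compos. Math. \textbf{158} (2022),
1850--1877.

\bibitem[Dic11]{Dic11}
Warren Dicks, \emph{Simplified Mineyev}, unpublished note, 2011, available
from the author's web page.

\bibitem[Fri11]{Fri11}
Joel Friedman, \emph{Linear algebra and the Hanna Neumann Conjecture},
preprint, 2011.

\bibitem[Fri15]{Fri15}
Joel Friedman, \emph{Sheaves on graphs, their homological invariants, and a
proof of the Hanna Neumann conjecture}, with an appendix by Warren Dicks,
Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1100; arXiv:1105.0129.

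\bibitem[Hal49]{Hal49}
Marshall Hall, Jr., \emph{Coset representations in free groups}, Trans.
Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[How54]{How54}
A.~G. Howson, \emph{On the intersection of finitely generated free groups},
J. London Math. Soc. \textbf{29} (1954), 428--434.

\bibitem[JZ17]{JZ17}
Andrei Jaikin-Zapirain, \emph{Approximation by subgroups of finite index
and the Hanna Neumann conjecture}, Duke Math. J. \textbf{166} (2017),
1955--1987.

\bibitem[Lam01]{Lam01}
T.~Y. Lam, \emph{A first course in noncommutative rings}, second ed.,
Graduate Texts in Mathematics, vol.~131, Springer-Verlag, New York, 2001.

\bibitem[Mal48]{Mal48}
A.~I. Mal'cev, \emph{On the embedding of group algebras in division
algebras}, Doklady Akad. Nauk SSSR \textbf{60} (1948), 1499--1501.

\bibitem[Min12a]{Min12a}
Igor Mineyev, \emph{Submultiplicativity and the Hanna Neumann Conjecture},
Ann. of Math. (2) \textbf{175} (2012), 393--414.

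\bibitem[Min12b]{Min12b}
Igor Mineyev, \emph{Groups, graphs, and the Hanna Neumann Conjecture},
J. Topol. Anal. \textbf{4} (2012), 1--12.

\bibitem[Neu49]{Neu49}
B.~H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc.
\textbf{66} (1949), 202--252.

\bibitem[Neu56]{Neu56}
Hanna Neumann, \emph{On the intersection of finitely generated free
groups}, Publ. Math. Debrecen \textbf{4} (1956), 186--189; Addendum,
\textbf{5} (1957), 128.

\bibitem[Neu90]{Neu90}
Walter~D. Neumann, \emph{On intersections of finitely generated subgroups
of free groups}, Groups---Canberra 1989, Lecture Notes in Math., vol.~1456,
Springer, Berlin, 1990, pp.~161--170.

\bibitem[Ros78]{Ros78}
Shmuel Rosset, \emph{Group extensions and division algebras}, J. Algebra
\textbf{53} (1978), 297--303.

\bibitem[Sni79]{Sni79}
Robert~L. Snider, \emph{Is the Brauer group generated by cyclic algebras?},
Ring theory (Waterloo, 1978), Lecture Notes in Math., vol.~734, Springer,
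Berlin, 1979, pp.~279--301.

\bibitem[Sta83]{Sta83}
John~R. Stallings, \emph{Topology of finite graphs}, Invent. Math.
\textbf{71} (1983), 551--565.

\end{thebibliography}
\end{document}
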